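\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathcal H}
\newcommand{\KK}{\mathcal K}
\newcommand{\rr}{\mathbf r}
\newcommand{\mm}{\mathbf m}
\newcommand{\nn}{\mathbf n}
\newcommand{\sA}{\mathsf A}
\newcommand{\sN}{\mathsf N}
\newcommand{\dd}{\,\mathrm d}

\begin{document}
\title{The minimum of the two-parameter quadratic sieve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We minimize the quadratic form of the two-parameter quadratic sieve over all weights, without assuming that they come from a smoothing function. We find the main term of the minimum whenever $D_2/D_1\to\infty$, and its second-order term whenever $D_1\le D_2^{1-\delta}$. The weights of Barban and Vehov, which are optimal among smoothings, lose a constant factor unless $\log D_1=o(\log D_2)$. Asymptotically, this factor is at most $1+1/\sqrt2$.
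\end{abstract}
\maketitle

\section{Introduction}

Let $1\le D_1<D_2$. Call $\rho:\mathbb Z_{>0}\to\R$ \emph{admissible} if it equals $1$ on $[1,D_1]$ and vanishes on $[D_2,\infty)$. The mean value of $(\sum_{d\mid n}\mu(d)\rho(d))^2$ is
\[
M_\rho=\sum_{d_1,d_2}\frac{\mu(d_1)\mu(d_2)}{[d_1,d_2]}\rho(d_1)\rho(d_2).
\]
Our subject is the minimum $M^*=M^*(D_1,D_2)$ of $M_\rho$ over all admissible $\rho$. Throughout,
\[
a=\log D_1,\qquad b=\log D_2,\qquad L=b-a,\qquad u=a/b.
\]

\subsection{Earlier choices of $\rho$}
For $D_1=1$ the problem was solved by Selberg \cite{S}, and
\begin{equation}\label{selberg}
M^*=\frac1b-\frac{c_0+o(1)}{b^2},\qquad c_0=\gamma+\sum_p\frac{\log p}{p(p-1)}.
\end{equation}
For general $D_1$, Barban and Vehov \cite{BV} introduced the weight $\rho_0$ that is linear in $\log d$ on $[D_1,D_2]$. Graham \cite{G} proved that $M_{\rho_0}=1/L+O(1/L^2)$. Carneiro, Chirre, Helfgott and Mej\'ia-Cordero \cite{CCHM} refined this to
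\[
M_{\rho_0}=\frac1L-\frac{2\kappa+o(1)}{L^2}\qquad(a,L\to\infty),\qquad\kappa=0.607314\dots.
\]
They also considered $\rho(d)=h(\log(D_2/d)/L)$ with $h'$ of bounded variation. No fixed $h$ improves on the main term, and no perturbation of the linear function in a fixed direction improves on the second-order term.

This leaves three questions. Is $\rho_0$ optimal among \emph{all} admissible weights? If not, what is the main term of $M^*$? What is its second-order term?

\subsection{Results}
The answers involve the Poisson process $\Xi$ on $(0,\infty)$ with intensity $\mathrm dx/x$. For a finite set $S\subset(0,\infty)$, let $|S|$ be the \emph{sum} of its elements. A random variable is \emph{elementary of degree at most $u$} if it has the form
\[
F=\sum_{S\subset\Xi}c(S),
\]
where $c$ is bounded and measurable and, for some $\epsilon>0$, vanishes unless $S\subset(\epsilon,\infty)$ and $|S|\le u$. Let $T$ be the sum of the points of $\Xi$ in $(0,1]$. For $0\le u<1$ define
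\begin{equation}\label{Phi}
\frac1{\Phi(u)}=\inf\big\{\E[F^2\mid T<1]:\ F\text{ elementary of degree at most }u,\ \E F=1\big\},
\end{equation}
and put $\eta(u)=(1-u)\Phi(u)$.

\begin{theorem}\label{main}
The function $\Phi$ is continuously differentiable on $[0,1)$, and $\eta$ extends continuously to $[0,1]$.
\begin{itemize}
\item[(i)] As $D_2/D_1\to\infty$, uniformly in $D_1\ge1$,
\[
M^*(D_1,D_2)=\frac{\eta(u)+o(1)}{\log(D_2/D_1)}.
\]
\item[(ii)] Fix $\delta>0$. As $D_2\to\infty$, uniformly for $1\le D_1\le D_2^{1-\delta}$,
\[
M^*(D_1,D_2)=\frac{\Phi(u)}{\log D_2}-\frac{c_0\big(\Phi(u)+u\Phi'(u)\big)+o(1)}{\log^2D_2}.
\]
\end{itemize}
\end{theorem}

The next result describes the constants.

\begin{theorem}\label{values}
\begin{itemize}
\item[(i)] For $0\le u\le\frac12$,
\[
\Phi(u)=\sum_{k\ge0}m_ku^k=1+\frac{u^2}2+\frac{u^3}3+\frac{7u^4}{12}+\frac{2u^5}3+\frac{337u^6}{360}+\cdots,
\]
where the $m_k$ are the rational numbers given by \eqref{mk}. Moreover $0.619<\eta(\frac12)<0.651$.
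\item[(ii)] For $0\le u\le1$ and $\alpha=u/(1-u)\in[0,\infty]$,
\[
1+\frac5{48}\min(\alpha,2)\le\frac1{\eta(u)}\le1+\frac{\tanh(\sqrt2\,\alpha)}{\sqrt2}.
\]
\end{itemize}
\end{theorem}

Comparing with Graham's estimate, we immediately get the following.

\begin{corollary}
Let $D_2/D_1\to\infty$. Then $M^*/M_{\rho_0}=\eta(u)+o(1)$. Thus $\rho_0$ gives the optimal main term if and only if $\log D_1=o(\log D_2)$. The ratio is at most $\frac{24}{29}+o(1)$ for $D_1\ge D_2^{2/3}$, is eventually below $0.651$ for $D_2=D_1^2$, and is always at least $2-\sqrt2-o(1)$. If $\log D_1=o(\sqrt{\log D_2})$, then $M^*$ still satisfies \eqref{selberg}.
\end{corollary}

The gain comes from letting $\rho(d)$ depend on the prime factors of $d$, so there is no conflict with \cite{CCHM}. In \S\ref{explicit} we obtain the factor $\frac{24}{29}$ by adding to a smoothing function a single sum over the primes dividing $d$.

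The results carry over to $S_\rho=\sum_{n\le N}(\sum_{d\mid n}\mu(d)\rho(d))^2$. The inner sum is a trigonometric polynomial in $n$ with $D_2^{-2}$-spaced frequencies, so $S_\rho=(N+O(D_2^2))M_\rho$ by \cite{MV}. Hence $\min S_\rho=(N+O(D_2^2))M^*$.

\subsection{Relation to the previous literature}
The closest work is \cite{CCHM}. Other smoothings are studied in \cite{J,GKM}, the sharp cutoff in \cite{BDT}, and explicit bounds for $\rho_0$ in \cite{Z,RZ}. In all of these $\rho$ is a prescribed function of the size of $d$. We know of no earlier asymptotic formula for $M^*$ with $u$ bounded away from $0$.

We start from Selberg's diagonalization. Our coupling of the primes with $\Xi$ is a variant of Arratia's \cite{A}. Permutations, which enter in \S\ref{perm}, serve as a model for sieve weights in \cite{GKM}. The main new ingredients are Lemmas \ref{coercive}, \ref{density} and \ref{dense}.

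\subsection{Notation}
Arithmetic functions are considered only on squarefree integers, and sums run over such integers unless we say otherwise. We write $\#S$ for the cardinality of $S$, and $\|\cdot\|_2$ for the $L^2$ norm of a random variable. The functions of Dickman and Buchstab are $\mathfrak d$ and $\mathfrak b$, extended by zero to the left; see \cite[Ch.~III.5--6]{T} for their properties.

\section{The dual problem and its limit}

\subsection{Duality}
For $\rho$ vanishing on $[D_2,\infty)$, put
\[
y_\rho(r)=\frac{\phi(r)}r\sum_{(k,r)=1}\frac{\mu(k)}k\rho(rk),\qquad
\langle F,G\rangle=\sum_{r<D_2}\frac{F(r)G(r)}{\phi(r)},\qquad\|F\|^2=\langle F,F\rangle.
\]
The map $\rho\mapsto y_\rho$ is a bijection of the functions on $r<D_2$. Selberg's identities are
\begin{equation}\label{diag}
M_\rho=\|y_\rho\|^2,\qquad\langle y_\rho,1_{d\mid\cdot}\rangle=\rho(d)/d.
\end{equation}
Let $\HH$ be the space of functions $F(r)=\sum_{d\mid r}c_d$ with $c$ supported on $d\le D_1$. Let $\E$ be the mean when each prime $p$ divides $r$ independently with probability $1/p$, so that $\E F=\sum c_d/d$. The functions
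\[
\psi_q(r)=\prod_{p\mid q}(1_{p\mid r}-1/p)
\]
are orthogonal for $\E$, and those with $q\le D_1$ span $\HH$. By \eqref{diag}, $\rho$ is admissible exactly when $\langle y_\rho,F\rangle=\E F$ for all $F\in\HH$. The shortest such $y_\rho$ lies in $\HH$, and so
\begin{equation}\label{dual}
1/M^*=\min\{\|F\|^2:F\in\HH,\ \E F=1\}.
\end{equation}

\subsection{The Poisson process}
Let $\mathrm dS$ be the measure on finite subsets of $(0,\infty)$ that gives mass $1$ to $\emptyset$ and is $\frac1{k!}\prod\mathrm dx_i/x_i$ on sets of $k$ points. We use two standard facts \cite[Ch.~4, 18]{LP}. The first is Mecke's formula
\[
\E\sum_{S\subset\Xi}h(S,\Xi\setminus S)=\int\E h(S,\Xi)\dd S.
\]
The second is the Wiener--It\^o isometry $F\mapsto f$ of $L^2(\Xi)$ onto $L^2(\mathrm dS)$. Here the \emph{kernel} $f(S)$ is the mean of $(\prod_{x\in S}\nabla_x)F$, where $\nabla_xF=F(\Xi\cup x)-F(\Xi)$. For elementary $F$,
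\[
f(S)=\int c(S\cup V)\dd V,\qquad c(S)=\int(-1)^{\#V}f(S\cup V)\dd V.
\]
Hence the closure $\KK_a$ of the elementary variables of degree at most $a$ consists of the $F$ whose kernel is supported on $|S|\le a$. Let $\KK_a^w$ be the subspace depending only on the points greater than $w$. On the kernels of $\KK_a$ define
\[
\sN f(S)=|S|f(S),\qquad\sA f(S)=\int_0^{a-|S|}f(S\cup x)\dd x.
\]
We shall use the identity $\iint f(S\cup x)^2\dd x\dd S=\int|S|f(S)^2\dd S$.

Take $\Lambda\in[\frac32b,2b]$, discard the points beyond $\Lambda$, and put $W=e^\gamma\Lambda$. Let $T^w$ be the sum of the points in $(w,\Lambda]$. On $[0,\Lambda]$ we have (cf.\ \cite[Ch.~4]{ABT})
\begin{equation}\label{law}
W\,\PP(T^0\in\mathrm dx)=\mathrm dx,\qquad
W\,\PP(T^w\in\mathrm dx)=e^\gamma\big(w\,\delta_0+\mathfrak b(x/w)\dd x\big)\quad(w>0).
\end{equation}
Define
\[
Q_t^w(F)=W\,\E[F^21_{T^w<t}],\qquad Q_t=Q_t^0.
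\]
On $\KK_a$, for $a,w\le t\le\Lambda$, these forms do not depend on $\Lambda$. Put $\Psi=1/\Phi$. By scale invariance,
\[
\inf\{Q_t(F):F\in\KK_a,\ \E F=1\}=t\Psi(a/t).
\]

To couple the primes with $\Xi$, put $\xi_p=e^{-\gamma}\prod_{p'\le p}(1-1/p')^{-1}$ and $J_p=((1-1/p)\xi_p,\xi_p]$. These intervals partition $(e^{-\gamma},\infty)$. By the prime number theorem,
\begin{equation}\label{pnt}
x=\log p+O(e^{-c\sqrt{\log p}})\qquad(x\in J_p).
\end{equation}
For large $b$, let $\Lambda$ be the largest $\xi_p\le2b$, and let $\rr$ be the product of the $p$ for which $J_p$ meets $\Xi$. The events $p\mid\rr$, for $\xi_p\le\Lambda$, are independent and have probability $1/p$. Thus $\PP(\rr=r)=1/(W\phi(r))$ for $r<D_2$. Identifying $F$ with $F(\rr)$, we have
\[
\|F\|^2=W\,\E[F^21_{\log\rr<b}].
\]

\subsection{Two inequalities}
In this subsection $\delta>0$ is fixed and $a\le(1-\delta)b$.

\begin{lemma}\label{coercive}
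We have $b\|F\|_2^2\ll_\delta Q_b(F)$ for $F\in\KK_a$. For large $b$, we have $b\|F\|_2^2\ll_\delta\|F\|^2$ for $F\in\HH$.
\end{lemma}

\begin{proof}
In the first case take $F$ elementary, $\Pi=\Xi\cap(\epsilon,\Lambda]$ with $\epsilon$ small, and $\mathrm d\lambda=\mathrm dx/x$ on $(\epsilon,\Lambda]$. In the second take $\Pi=\{\log p:p\mid\rr\}$ and $\lambda=\sum_{\xi_p\le\Lambda}\delta_{\log p}/(p-1)$. In both cases, for $h\ge0$,
\[
\E\sum_{x\in\Pi}h(x,\Pi\setminus x)\le\int\E h(x,\Pi)\dd\lambda(x).
\]
Every function $G$ of a finite set can be written uniquely as $G(\Pi)=\sum_{S\subset\Pi}c(S)$. Let $V_\tau$ multiply $c(S)$ by $e^{i\tau|S|/b}$. By M\"obius inversion,
\[
V_\tau G=e^B\big(e^{i\tau|\Pi|/b}G\big),\qquad BG(\Pi)=\sum_{x\in\Pi}(1-e^{i\tau x/b})G(\Pi\setminus x).
\]
Take $G=F1_{|\Pi|<b}$, and put $g=e^{i\tau|\Pi|/b}G$ and $v(x)=\min(1,|\tau|x/b)$. Then $\int v\dd\lambda\ll\log(2+|\tau|)$. Where $B^kg\ne0$, the set $\Pi$ consists of $k$ points and a set of sum less than $b$, so $\sum_{x\in\Pi}v(x)\le k+|\tau|$. Since $|1-e^{i\tau x/b}|\le2v(x)$, Cauchy--Schwarz gives
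\[
\|B^kg\|_2^2\ll(k+|\tau|)\log(2+|\tau|)\,\|B^{k-1}g\|_2^2.
\]
Summing the exponential series, we get $\|V_\tau G\|_2\ll\exp(|\tau|^{3/5})\|G\|_2$.

Choose $\chi(x)=\int\widehat\chi(\tau)e^{i\tau x}\dd\tau$ equal to $1$ on $[0,1-\delta]$ and to $0$ on $[1,\infty)$, with $\widehat\chi(\tau)\ll_\delta\exp(-|\tau|^{2/3})$. Such cutoffs exist by \cite{I}. The coefficients of $G$ and $F$ agree for $|S|<b$, and those of $F$ vanish for $|S|>a$. Therefore $F=\int\widehat\chi(\tau)V_\tau G\dd\tau$, and $\|F\|_2\ll_\delta\|G\|_2$. Square and multiply by $W$. In the first case, let $\epsilon\to0$.
\end{proof}

\begin{lemma}\label{density}
\begin{itemize}
\item[(i)] For $F\in\KK_a^w$ and $(1-\delta/2)b\le t<t'\le\frac32b$,
\[
Q_{t'}^w(F)-Q_t^w(F)\ll_\delta(t'-t)\|F\|_2^2.
\]
\item[(ii)] Let $b=1$. There is a bounded quadratic form $\dot Q$ on $\KK_a$, with $\dot Q(1)=1$, such that
\[
Q_{t'}^w(G)-Q_t^w(G)=(t'-t)\big(\dot Q(F)+o(1)\big)
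\]
when $t,t'\to1$, $w\to0$, and $G\in\KK_a^w$ tends to $F$. Here $w=0$ is allowed.
\end{itemize}
\end{lemma}

\begin{proof}
(i) We may take $F$ elementary. Let $F_s$ have coefficients $c(S)/(s-|S|)$. Multiplication of $c(S)$ by $|S|$ acts on kernels as $\sN+\sA$, so $F_s$ has kernel $(s-\sN-\sA)^{-1}f$. Now $\sA^k$ integrates over a simplex of volume at most $a^k/k!$, so Cauchy--Schwarz gives $\|\sA^k\|\le a^k/\sqrt{k!}$. Since $\sA$ preserves positivity, the Neumann series in $(s-\sN)^{-1}\sA$ yields
\[
\|F_s\|_2\le\sum_{k\ge0}\frac{a^k}{(s-a)^{k+1}\sqrt{k!}}\|F\|_2\ll_\delta\frac{\|F\|_2}b\qquad(t\le s\le t').
\]
When $T^w=s$ we have $F=\sum_xxF_s(\Xi\setminus x)$, the sum being over the points $x>w$. Hence $F^2\le s\sum_xxF_s(\Xi\setminus x)^2$. By Mecke's formula and the substitution $s=T^w+x$,
\[
\E[F^21_{t\le T^w<t'}]\le\int_t^{t'}s\|F_s\|_2^2\dd s.
\]
This proves (i).

(ii) Let $F$ be elementary and write $F^2=\sum_{S\subset\Xi}c'(S)$. The image of $c'(S)\dd S$ under $S\mapsto|S|$ is an atom at $0$ plus a bounded density. For small $w$, Mecke's formula gives
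\[
Q_t^w(F)=\int c'(S)\,W\,\PP(T^w<t-|S|)\dd S.
\]
Since $\mathfrak b$ is bounded and tends to $e^{-\gamma}$, \eqref{law} gives the assertion for $G=F$, with $\dot Q(F)=\int_{|S|<1}c'(S)\dd S$. The general case follows from (i) by approximation.
\end{proof}

\subsection{Proof of Theorem \ref{values} (i)}
Let $b=1$ and $u\le\frac12$, and let $F$ be elementary of degree at most $u$. Then $F^2$ has degree at most $1$. By \eqref{law} and Mecke's formula,
\[
Q_1(F)=\int c'(S)(1-|S|)\dd S=\E F^2-\int_0^u\E\big[(F+\nabla_xF)^2-F^2\big]\dd x.
\]
The kernel of $\nabla_xF$ is $f(\cdot\cup x)$. Hence $Q_1(F)=(f,(1-\mathsf X)f)$ in $L^2(\mathrm dS)$, where $\mathsf X=\sN+\sA+\sA^*$ and $\sA^*f(S)=1_{|S|\le u}\sum_{x\in S}xf(S\setminus x)$. With $\mathsf g=(1+\sqrt5)/2$ we have
\[
2|(f,\sA f)|\le\mathsf g\,(f,(u-\sN)f)+\mathsf g^{-1}(f,\sN f).
\]
As $1+\mathsf g^{-1}=\mathsf g$, this gives $\|\mathsf X\|\le\mathsf gu<1$. Since $\E F=f(\emptyset)$,
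\[
\Phi(u)=(1_\emptyset,(1-\mathsf X)^{-1}1_\emptyset)=\sum_k(1_\emptyset,\mathsf X^k1_\emptyset).
\]
Expand $\mathsf X^k$, and group together the factors that create, count and remove the same point. After rescaling, the $k$th term is $m_ku^k$, where $m_0=1$ and
\begin{equation}\label{mk}
m_k=\sum_\pi\int\prod_{B\in\pi}x_B^{\#B-1}\dd x_B.
\end{equation}
Here $\pi$ runs over the partitions of $\{1,\dots,k\}$ without singletons. The integral is over the $x_B>0$ such that $\sum_{\min B\le i<\max B}x_B\le1$ for every $i$. We find $m_1=0$, $m_2=\frac12$, $m_3=\frac13$, $m_4=\frac14+\frac14+\frac2{24}$ and $m_5=\frac15+\frac26+\frac8{60}$. Grouping by block sizes $(6)$, $(4,2)$, $(3,3)$, $(2,2,2)$,
\[
m_6=\tfrac16+\big(\tfrac28+\tfrac{13}{120}\big)+\big(\tfrac19+\tfrac9{180}\big)+\big(\tfrac18+\tfrac4{48}+\tfrac4{120}+\tfrac6{720}\big)=\tfrac{337}{360}.
\]
At $u=\frac12$ the terms with $k\le6$ sum to $1.2385\dots$. By the spectral theorem $0\le m_k\le\mathsf g^{k-6}m_6$ for $k\ge6$, so the other terms sum to at most $0.062$. This gives the bounds on $\eta(\frac12)$.\qed

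\subsection{Regularity}
By Lemma \ref{coercive}, for $u<1$ the form $Q_1$ has a unique minimizer $F_u\in\KK_u$ of mean $1$.

\begin{proposition}\label{regular}
We have $\Psi\in C^1[0,1)$ and $\dot Q(F_u)=\Psi(u)-u\Psi'(u)$. If $u_j\to u<1$, $G_j\in\KK_{u_j}$, $\E G_j=1$ and $\limsup Q_1(G_j)\le\Psi(u)$, then $G_j\to F_u$ in $L^2$.
\end{proposition}

\begin{proof}
The $G_j$ are bounded by Lemma \ref{coercive}. Any weak limit lies in $\KK_u$, has mean $1$, and has $Q_1\le\Psi(u)$; so it is $F_u$. It follows that $Q_1(G_j-F_u)\to0$, and Lemma \ref{coercive} gives strong convergence.

By Lemmas \ref{coercive} and \ref{density}, $|Q_t-Q_1|\ll|t-1|Q_1$ on $\KK_u$ for $t$ near $1$. Thus $t\Psi(u/t)$ is continuous at $t=1$, and $\Psi$ is continuous on $(0,1)$. Near $0$ it is given by a power series. Hence $F_u$ is continuous in $u$, and the minimizer $G_t$ of $Q_t$ on $\KK_u$ tends to $F_u$ as $t\to1$. Finally,
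\[
Q_t(G_t)-Q_1(G_t)\le t\Psi(u/t)-\Psi(u)\le Q_t(F_u)-Q_1(F_u).
\]
Both outer terms are $(t-1)(\dot Q(F_u)+o(1))$, and $\dot Q(F_u)$ is continuous in $u$.
\end{proof}

\section{The second-order term}

We prove Theorem \ref{main} (ii). By compactness we may work along a sequence with $b\to\infty$ and $u\to u_0<1$. Put $\delta=(1-u_0)/2$ and $a_\pm=\max(a\pm b^{-5},0)$.

Choose a prime $z$ with $w=\xi_z\sim b^{1/3}$. Write $\rr=\mm\nn$, where $\mm$ contains the primes up to $z$. Let $T_0=T^0-T^w$ be the sum of the points up to $w$. For $F\in\HH$ depending only on $\nn$, put $P_t(F)=W\,\E[F^21_{\log\nn<t}]$.

\subsection{The large primes}

\begin{lemma}\label{transfer}
Let $(1-\delta/3)b\le t\le b$.
\begin{itemize}
\item[(i)] If $F\in\HH$ depends only on $\nn$, there is $G\in\KK_{a_+}^w$, independent of $t$, with $\E G=\E F$, $\|G-F\|_2\le b^{-5}\|F\|_2$ and $P_t(F)=Q_t^w(G)+O(b^{-3}\|F\|_2^2)$.
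\item[(ii)] If $G\in\KK_{a_-}^w$, then $F=\E[G\mid\nn]$ lies in $\HH$, and $P_t(F)\le Q_t^w(G)+O(b^{-3}\|G\|_2^2)$.
\end{itemize}
\end{lemma}

\begin{proof}
Both $1/z$ and, for $p>z$, the error in \eqref{pnt} are smaller than any power of $1/b$. Let $\mathcal E$ be the event that no $J_p$ with $p>z$ contains two points. Then
\begin{equation}\label{events}
\{T^w<t-b^{-5}\}\subset\{\log\nn<t\},\qquad\{\log\nn<t\}\cap\mathcal E\subset\{T^w<t+b^{-5}\}.
\end{equation}
Moreover, if $\log\nn<t$, then $\PP(\mathcal E^c\mid\nn)\le\sum_{p\mid\nn}1/(p-1)\le b/z$.

(i) Expand $F$ in the $\psi_q$. Define $G$ by replacing each factor $\psi_p$ by $\#(\Xi\cap J_p)$ minus its mean. Then $G\in\KK_{a_+}^w$. This changes $\psi_p$ by $O(p^{-1/2}\|\psi_p\|_2)$, hence $\psi_q$ by $O(bz^{-1/2}\|\psi_q\|_2)$. The changes for distinct $q$ are orthogonal, which gives the bound on $\|G-F\|_2$. By \eqref{events},
\[
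Q^w_{t-b^{-5}}(F)\le P_t(F)\le Q^w_{t+b^{-5}}(F)+O(b^2z^{-1}\|F\|_2^2).
\]
Replace $F$ by $G$ in the outer terms and apply Lemma \ref{density} (i).

(ii) Let $q>D_1$ be a product of primes greater than $z$. The kernel of $\psi_q(\nn)$ is supported on sets that meet each $J_p$ with $p\mid q$, and these have $|S|>a_-$. So $G$ is orthogonal to $\psi_q$, and $F\in\HH$. When $\log\nn<t$,
\[
F=\E[G1_{\mathcal E}\mid\nn]+O\big((b/z)^{1/2}\E[G^2\mid\nn]^{1/2}\big).
\]
Now use Jensen's inequality, \eqref{events} and Lemma \ref{density} (i).
\end{proof}

\subsection{The small primes}

\begin{lemma}\label{small}
If $F$ is the minimizer in \eqref{dual}, then $\|\E[F\mid\nn]\|^2=\|F\|^2+o(1)$. If $G$ is the minimizer of $Q_b$ on $\KK_{a_-}$ with mean $1$, and $G_1$ is its conditional expectation given the points beyond $w$, then $Q_b(G_1)=Q_b(G)+o(1)$.
\end{lemma}

\begin{proof}
Write $F_1=\E[F\mid\nn]$ and $F_0=F-F_1$. Both lie in $\HH$, and $\E F_0=0$, so minimality gives $\langle F,F_0\rangle=0$. Comparison with the constant $1$ and Lemma \ref{coercive} give $\|F\|_2\ll1$.

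For every $h\ge0$ the form $P_b-P_{b-h}$ is non-negative and has norm $O(1+h)$. For $h\le\delta b/3$ this follows from Lemmas \ref{transfer} (i) and \ref{density} (i); otherwise it is trivial. Denote the associated bilinear forms by the same letters. Since $\E[F_0\mid\nn]=0$, we have $\E_\mm P_b(F_1,F_0(\mm\,\cdot))=0$. Therefore
\begin{align*}
\|F_0\|^2=-\langle F_1,F_0\rangle&=\E_\mm(P_b-P_{b-\log\mm})\big(F_1,F_0(\mm\,\cdot)\big)\\
&\ll\|1+\log\mm\|_2\,\|F_1\|_2\,\|F_0\|_2\ll w\|F_0\|_2.
\end{align*}
Lemma \ref{coercive} now gives $\|F_0\|^2\ll w^2/b=o(1)$, and $\|F_1\|^2=\|F\|^2+\|F_0\|^2$. The proof for $G$ is identical, with $Q_t^w$ and $T_0$ in place of $P_t$ and $\log\mm$.
\end{proof}

For $G\in\KK_{a_+}^w$ we have $Q_b(G)=\E\,Q^w_{b-T_0}(G)$. Define also $Q^\dagger(G)=\E\,Q^w_{b-\log\mm}(G)$.

\begin{lemma}\label{shift}
Let $G\in\KK_{a_+}^w$ with $\E G=1$ and $\|G\|_2\ll1$. Then $Q^\dagger(G)=Q_b(G)+O(1)$. If in addition $Q_b(G)\le b\Psi(u)+o(b)$, then
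\[
Q^\dagger(G)=Q_b(G)+c_0\dot Q(F_{u_0})+o(1).
\]
\end{lemma}

\begin{proof}
By \eqref{pnt}, the contribution of $J_p$ to $T_0-\log\mm$ has $L^1$ norm $O(e^{-c\sqrt{\log p}}/p)$. So $T_0-\log\mm$ converges in $L^1$ as $z\to\infty$. Its mean $\xi_z-\sum_{p\le z}(\log p)/p$ tends to $c_0$, by Mertens' formula. Also $\E e^{T_0/w}$ and $\E\,\mm^{1/w}$ are bounded. Hence $T_0$ and $\log\mm$ are at most $w^2=o(b)$ outside an event of probability $O(e^{-w})$, which is negligible.

The first claim now follows from Lemma \ref{density} (i). Under the additional hypothesis, Proposition \ref{regular} shows that $G$, rescaled by $1/b$, tends to $F_{u_0}$. Lemma \ref{density} (ii) then gives the second claim.
\end{proof}

\subsection{Conclusion}
Since $\Psi\in C^1$, we have $b\Psi(a_\pm/b)=b\Psi(u)+o(1)$. Take $G_1$ from Lemma \ref{small}, and use $\E[G_1\mid\nn]$ in \eqref{dual}. By Lemmas \ref{transfer} (ii) and \ref{shift},
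\[
1/M^*\le Q^\dagger(G_1)+o(1)=b\Psi(u)+c_0\dot Q(F_{u_0})+o(1).
\]
Conversely, let $F$ be the minimizer in \eqref{dual}, and let $G$ be attached to $\E[F\mid\nn]$ by Lemma \ref{transfer} (i). By Lemma \ref{small}, $Q^\dagger(G)=1/M^*+o(1)$. The bound just proved and the first claim of Lemma \ref{shift} show that its second claim applies. Hence
\[
1/M^*=Q_b(G)+c_0\dot Q(F_{u_0})+o(1)\ge b\Psi(u)+c_0\dot Q(F_{u_0})+o(1).
\]
By Proposition \ref{regular},
\[
1/M^*=b\Psi(u)+c_0\big(\Psi(u)-u\Psi'(u)\big)+o(1).
\]
Taking reciprocals proves Theorem \ref{main} (ii).\qed

\section{The main term in the whole range}

The following statement completes the proof of Theorem \ref{main}.

\begin{proposition}\label{edge}
There is a constant $\eta(1)>0$ such that $LM^*\to\eta(1)$ whenever $L\to\infty$ and $u\to1$.
\end{proposition}

Indeed, let $u_j\to1$ with $u_j<1$. By Theorem \ref{main} (ii) we can choose $D_1,D_2$ with $u=u_j$, $L>j$ and $|LM^*-\eta(u_j)|<1/j$. So $\eta$ is continuous at $1$. Part (i) follows, since every sequence has a subsequence along which $u$ converges.

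\subsection{Test functions}
Put $t_r=\log(r/D_1)/L$ and $S_q=\{(\log p)/L:p\mid q\}$. Fix $\epsilon>0$, and let now $z=e^{\epsilon L}$. An integer is \emph{rough} if it has no prime factor up to $z$. We write $r=mn$, where $n$ is the rough part of $r$.

In this section a \emph{kernel} is a function $G(s,S)$ of $s\in\R$ and of a finite set $S\subset(\epsilon,\infty)$, and all integrals $\mathrm dS$ run over such sets. A kernel is \emph{regular} if it vanishes for large $|s|+|S|$ and is given by a continuous symmetric function on each $\R\times[\epsilon,\infty)^k$. Define
\[
[G](r)=\sum_{q\text{ rough}}G(t_r-|S_q|,S_q)\,\psi_q(r).
\]
For a fixed large $K$, let $\omega(r)$ be one more than the number of prime factors of $r$ in $(z,e^{KL}]$. Its moments over $r\le X$ are bounded uniformly in $X$ and $L$, because $\sum_{z<p\le e^{KL}}1/p\ll1$.

We need two standard estimates (cf.\ \cite{G}). With $\sigma(r)=\prod_{p\mid r}(1-p^{-1/2})^{-1}$ and $1\le X<Y$,
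\begin{align}
\sum_{X\le r<Y,\ q\mid r}\frac1{\phi(r)}&=\frac1q\log\frac YX+O_\varepsilon(q^{-1/2}X^{-1/2+\varepsilon}),\label{count}\\
\sum_{k\le X,\ (k,r)=1}\frac{\mu(k)}k\log\frac Xk&=\frac r{\phi(r)}+O\Big(\frac{\sigma(r)}{(1+\log X)^2}\Big).\label{graham}
\end{align}
For \eqref{count}, write $\mu^2(k)1_{(k,q)=1}/\phi(k)$, over all integers $k$, as the convolution of $1/k$ with a function $h$. Then $\sum h(j)=\phi(q)/q$ and $\sum|h(j)|j^{1/2-\varepsilon}\ll_\varepsilon\prod_{p\mid q}2$. For \eqref{graham}, convolve the case $r=1$, which is a form of the prime number theorem, with $1/j$ over all $j\mid r^\infty$.

\begin{lemma}\label{test}
Let $R$ be a smooth kernel that vanishes for $s+|S|\ge1$, with $\partial_sR$ regular. Put $\rho=[R]$ and $R^\flat(s,S)=\int(-1)^{\#V}R(s,S\cup V)\dd V$. Then, as $L\to\infty$, uniformly in $D_1$,
\[
\big\|Ly_\rho+[\partial_sR^\flat]\big\|^2=o(L).
\]
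\end{lemma}

\begin{proof}
First let $\rho(d)=g(t_d)$, and write $y_g$ for $y_\rho$. Insert $g(t)=\int g''(v)(v-t)_+\dd v$ and use \eqref{graham}. This gives
\[
Ly_g(r)=-g'(t_r)+O\big(\sigma(r)L^{-1}(1+|t_r|)^{-2}\big).
\]
Next, $\psi_q(rk)=\sum_{q=ef}\psi_e(r)1_{f\mid k}$ for $(r,k)=1$. Hence the vector $y$ of $\psi_q(d)g(t_d)$ is
\[
\sum_{q=ef,\ (f,r)=1}\psi_e(r)\frac{\mu(f)}{\phi(f)}y_g(rf).
\]
Sum over $q$ with $g(t)=R(t-|S_q|,S_q)$. The main term is
\[
-\sum_e\psi_e(r)\sum_{(f,er)=1}\frac{\mu(f)}{\phi(f)}\,\partial_sR(t_r-|S_e|,S_{ef}).
\]
Here $e$ and $f$ are rough and have boundedly many prime factors. The coprimality condition affects the inner sum by $O(\omega(r)/z)$, and Mertens' theorem turns that sum into $\partial_sR^\flat(t_r-|S_e|,S_e)+o(1)$. The total error is $o(1)\,\sigma(r)\omega(r)^{O(1)}(1+|t_r|)^{-2}$. Its squared norm is $o(L)$, by summation over dyadic intervals.
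\end{proof}

\subsection{The limit problem}
For the rest of the section let $L\to\infty$ and $a/L\to\infty$. Put $W_z=\prod_{p\le z}(1-1/p)^{-1}$, and give each rough $n$ the mass $\nu(n)=W_z/(L\phi(n))$.

Apply the fundamental lemma of the sieve \cite[Ch.~6]{FI} to \eqref{count}, with level $D_1^{1/4}$. For a fixed bounded interval $I$, and uniformly for rough $q\le e^{KL}$, we get
\[
\nu\{n:t_n\in I,\ q\mid n\}=(|I|+o(1))/q,
\]
where $|I|$ is the length of $I$. So $\omega$ has bounded moments for $\nu$ on $t_n\in I$. Also $\sum1/[q,q']\ll1$ over rough $q,q'\le e^{KL}$. Cutting $I$ into short pieces, and using the orthogonality of the $\psi_q$ and Mertens' theorem, we find for regular $G$ that
\begin{equation}\label{iso}
\sum_{t_n\in I}\nu(n)[G](n)^2\longrightarrow\iint_{s+|S|\in I}G^2\dd s\dd S.
\end{equation}

Under the probability weights $1/(W_z\phi(m))$, the law of $(\log m)/L$ tends to that of the sum of the points of $\Xi$ in $(0,\epsilon]$. The latter has mean $\epsilon$ and density $\varkappa(x)=e^{-\gamma}\mathfrak d(x/\epsilon)/\epsilon$.

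Let $\Omega_\theta=\{(s,S):s+|S|<\theta\}$. For $G\in L^2(\Omega_\theta)$ put
\[
G^\sharp(s,S)=\sum_{U\subset S}(-1)^{\#(S\setminus U)}G(s,U).
\]
Convolutions are taken in $s$. Let $\mathcal G_\theta$ be the space of $G\in L^2(\Omega_\theta)$ such that, for almost every $S$, the function $\varkappa*G^\sharp(\cdot,S)$ is constant on $0<s+|S|<\theta$. Let $\ell(G)$ be this constant for $S=\emptyset$; it is a continuous functional of $G$. Finally, put
\[
\Psi_\epsilon=\inf\Big\{\int_{\Omega_1}G^2:G\in\mathcal G_1,\ \ell(G)=1\Big\}.
\]
We shall prove that $1/(LM^*)\to\inf_{\epsilon>0}\Psi_\epsilon<\infty$. This limit is at least $1$, because $LM_{\rho_0}\to1$. Proposition \ref{edge} follows.

\begin{lemma}\label{weak}
Let $0<\theta\le1$. Suppose that $F\in\HH$ depends only on the rough part of its argument, and that $\sum_{t_n<\theta}\nu(n)F(n)^2\ll1$. Along a subsequence, there is $G\in\mathcal G_\theta$ such that, for all regular $H$,
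\[
\sum_{t_n<\theta}\nu F[H]\to\int_{\Omega_\theta}GH,\qquad
\int_{\Omega_\theta}G^2\le\liminf\sum_{t_n<\theta}\nu F^2,\qquad\E F\to\ell(G).
\]
\end{lemma}

\begin{proof}
A diagonal argument, \eqref{iso} and the Riesz representation theorem give $G\in L^2(\Omega_\theta)$ with the first two properties. Let $R$ be as in Lemma \ref{test}, vanishing outside $\Omega_\theta$, and let $\rho=[R]$. By that lemma,
\[
\langle y_\rho,F\rangle=-\sum_m\frac1{W_z\phi(m)}\sum_n\nu(n)F(n)[\partial_sR^\flat](mn)+o(1).
\]
By Cauchy--Schwarz and Markov's inequality, the terms with $\log m>YL$ contribute $O(Y^{-1/2})$. In the other terms, $m$ translates the kernel by $(\log m)/L\le Y$. Therefore
\[
\langle y_\rho,F\rangle\longrightarrow-\iint(\varkappa*G)\,\partial_sR^\flat=-\iint(\varkappa*G^\sharp)\,\partial_sR.
\]
If $R$ has compact support in $0<s+|S|<\theta$, then $\rho$ vanishes on $[1,D_1]$, and the left side is $0$ by \eqref{diag}. Thus $G\in\mathcal G_\theta$. Now let $R$ be supported on $S=\emptyset$, with $R=1$ for $s\le0$ and $R=0$ for $s\ge\theta$. The left side is then $\E F$, and the right side is $\ell(G)$.
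\end{proof}

\subsection{The upper bound for $1/M^*$}
Let $\beta^\pm$ be the image of $(\pm1)^{\#V}\dd V$ under $V\mapsto|V|$. Then
\[
\beta^+*\beta^-=\delta_0,\qquad\beta^+([0,x])\le1+x/\epsilon,\qquad\beta^-([0,x])=\mathfrak d(x/\epsilon).
\]
The last identity is the inclusion--exclusion formula for Dickman's function. It shows that $\beta^-=e^\gamma\epsilon\varkappa'$ as distributions, and that $\int(1+x)\dd|\beta^-|<\infty$.

Let $Z$ be a regular kernel supported in $s+|S|<0$. Define
\[
F_Z(r)=\sum_{d\mid r,\ d\text{ rough}}[Z](d),\qquad G_Z(s,S)=\sum_{U\subset S}(\beta^+*Z)(s,U).
\]
Then $F_Z\in\HH$, because $[Z](d)=0$ for $d\ge D_1$. For $t_n<1$,
\[
F_Z(n)=\sum_{j\mid n}\sum_qZ(t_n-|S_j|-|S_q|,S_q)\,\psi_q(n/j),
\]
and only $j,q\le e^{KL}$ contribute. The terms with $(j,q)>1$ total $O(\omega(n)^{O(1)}/z)$. In the others, use $\psi_q(n/j)=\psi_q(n)$ and $1_{j\mid n}=\sum_{j=ef}\psi_e(n)/f$, and sum over $f$ by Mertens' theorem. This gives
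\[
F_Z(n)=[G_Z](n)+o(1)\,\omega(n)^{O(1)}\qquad(t_n<1).
\]
Both $F_Z$ and $[G_Z]$ vanish for $t_n<-K$, and on $\Omega_1$ the kernel $G_Z$ agrees with a regular one. By \eqref{iso} and Lemma \ref{weak}, we have $G_Z\in\mathcal G_1$ and
\begin{equation}\label{recover}
\E F_Z\to\ell(G_Z),\qquad\frac{\|F_Z\|^2}L\le\sum_{t_n<1}\nu F_Z^2\to\int_{\Omega_1}G_Z^2.
\end{equation}
Taking $Z\ge0$ with $Z(\cdot,\emptyset)\ne0$ shows that $\Psi_\epsilon<\infty$.

\begin{lemma}\label{dense}
The kernels $G_Z$ are dense in $\mathcal G_1$.
\end{lemma}

\begin{proof}
Let $G\in\mathcal G_1$. The kernel $\beta^-*G^\sharp=e^\gamma\epsilon\,\partial_s(\varkappa*G^\sharp)$ vanishes for $0<s+|S|<1$. Let $\chi(s)$ be $0$ for $s\le-2Y$, $1$ for $s\ge-Y$, and linear in between. Put $Z=\chi\cdot(\beta^-*G^\sharp)$ on $\Omega_1$, and $Z=0$ elsewhere. Then $Z$ is square integrable and supported in $-2Y\le s\le-|S|$.

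The map $Z\mapsto G_Z$ is bounded from $L^2(\{-3Y<s<-|S|\})$ to $L^2(\Omega_1)$. So $G_Z$ is a limit of kernels coming from regular $Z$. By M\"obius inversion, on $\Omega_1$,
\[
G_Z=\beta^+*\big(\chi\cdot(\beta^-*G)\big)=\chi G+\beta^+*E,
\]
where
\[
E(s,S)=\int\big(\chi(s)-\chi(s-x)\big)G(s-x,S)\dd\beta^-(x).
\]
We have $|\chi(s)-\chi(s-x)|\le(x/Y)1_{s-x<-Y}$, and so $\|E\|_{L^2}\ll_\epsilon Y^{-1}\|G1_{s<-Y}\|_{L^2}$. Since $E$ vanishes for $s\le-2Y$,
\[
\|\beta^+*E\|_{L^2}\le\beta^+([0,2Y+1])\,\|E\|_{L^2}\ll_\epsilon\|G1_{s<-Y}\|_{L^2}.
\]
Hence $G_Z\to G$ as $Y\to\infty$.
\end{proof}

By \eqref{dual}, \eqref{recover} and Lemma \ref{dense}, $\limsup1/(LM^*)\le\Psi_\epsilon$ for every $\epsilon>0$.

\subsection{The lower bound for $1/M^*$}
Pass to a subsequence along which $1/(LM^*)$ converges. Let $F$ be the minimizer in \eqref{dual}; we now know that $\|F\|^2\ll L$. Take a small $\delta>0$, and put $\epsilon=\delta^3$ and $\theta=1-\delta$. The function
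\[
\widetilde F(n)=\sum_{m\le e^{\delta L}}\frac{F(mn)}{W_z\phi(m)}
\]
of the rough part $n$ lies in $\HH$. By Cauchy--Schwarz, $\sum_{t_n<\theta}\nu\widetilde F^2\le\|F\|^2/L$. Let $G\in\mathcal G_\theta$ be given by Lemma \ref{weak}, so that $\int G^2\le\lim1/(LM^*)$.

We claim that $\ell(G)=1+O(\delta)$. Fix $g\in C_c^\infty(0,\frac12)$ with $\int g=1$. Since $\varkappa$ has mean $\epsilon$,
\[
\ell(G)=\int g(s)G(s,\emptyset)\dd s+O(\epsilon)
=\lim\frac1L\sum_{r=mn}\frac{F(r)}{\phi(r)}\,g(t_n)1_{m\le e^{\delta L}}+O(\epsilon).
\]
On the other hand, the weight $\rho(d)=\int_{t_d}^\infty g$ is admissible, so Lemma \ref{test} gives
\[
\frac1L\sum_r\frac{F(r)}{\phi(r)}\,g(t_r)\to\E F=1.
\]
The difference $g(t_n)1_{m\le e^{\delta L}}-g(t_r)$ is supported on $0<t_r<1$, and its square is $O((\log m)/(\delta L))$. By \eqref{count}, $\sum_{0<t_r<1}(\log m)/\phi(r)\ll\epsilon L^2$. By Cauchy--Schwarz, the two limits differ by $O(\sqrt{\epsilon/\delta})=O(\delta)$, as claimed.

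Dilating by $1/\theta$, we obtain $\int G^2\ge(1-O(\delta))\Psi_{\epsilon/\theta}$. Letting $\delta\to0$ proves Proposition \ref{edge}, and with it Theorem \ref{main}.\qed

\section{Proof of Theorem \ref{values} (ii)}

By continuity we may fix $0<u<1$.

\subsection{Weights that improve on $\rho_0$}\label{explicit}
Put $\vartheta=\min(1,\alpha/2)$ and $x_p=(\log p)/L$. Consider the admissible weight
\[
\rho(d)=h(t_d)+\sum_p\Gamma(t_d,x_p)\,\psi_p(d).
\]
Here $\Gamma$ is smooth with compact support in $(0,1)\times(0,\vartheta)$, and $h$ is smooth, with $h=1$ on $(-\infty,0]$ and $h=0$ on $[1,\infty)$. By Lemma \ref{test}, up to an error of squared norm $o(L)$,
\[
Ly_\rho(r)=v(t_r)-\sum_p\partial_t\Gamma(t_r,x_p)\psi_p(r),\qquad
v(t)=-h'(t)+\int\partial_t\Gamma(t+x,x)\frac{\mathrm dx}x.
\]
The function $v$ is supported in $[-\vartheta,1]$. The sum over $p$ vanishes unless $r>D_1$, and involves only $p\le D_1^{1/2-\varepsilon}$ for some $\varepsilon>0$. Hence \eqref{count} gives
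\[
LM_\rho\longrightarrow\int v^2+\iint(\partial_t\Gamma)^2\dd t\,\frac{\mathrm dx}x.
\]
We have $\int v=1$. Subject to this, $h$ can be chosen to make $v$ as close to a constant as we wish in $L^2(0,1)$. Therefore
\[
\eta(u)\le\int_{-\vartheta}^0v^2+\Big(1-\int_{-\vartheta}^0v\Big)^2+\iint(\partial_t\Gamma)^2\dd t\,\frac{\mathrm dx}x.
\]
By dominated convergence this bound extends to
\[
\Gamma(t,x)=\frac{2cx}\vartheta\cdot\frac{1-x/\vartheta}{1-x}\cdot\min(t,x)\big(1-\max(t,x)\big)\qquad(0<t<1,\ 0<x<\vartheta),
\]
for which $\partial_t\Gamma\ll x$. For this choice $v(-s)=c(1-s/\vartheta)^2$ on $0<s<\vartheta$, and the double integral is
\[
4c^2\int_0^\vartheta\frac{x^2}{\vartheta^2}\cdot\frac{(1-x/\vartheta)^2}{1-x}\dd x\le\frac{c^2\vartheta}3.
\]
Thus $\eta(u)\le(1-c\vartheta/3)^2+8c^2\vartheta/15$. The choice $c=15/(24+5\vartheta)$ gives $1/\eta(u)\ge1+5\vartheta/24$, which is the first inequality.

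\subsection{A test function for the dual problem}\label{perm}
We use Schur functions $s_\lambda$ and complete symmetric functions $h_j$; see \cite[Ch.~I]{M}. Let $n\to\infty$, and put $l=\lfloor un\rfloor$ and $H=\sum_{j\ge0}h_j$. For $1\le k\le l$ let
\[
f_k=\sum_{j=0}^{l-k}(-1)^js_{(k,1^j)}.
\]
Let $\Sigma_{k,i}$ be the sum of the $s_\lambda$ with exactly $i$ rows, $\lambda_1\ge k\ge\lambda_2$ and $\lambda_3\le1$. Pieri's rule gives $s_{(k,1^j)}H=\Sigma_{k,j+1}+\Sigma_{k,j+2}$. Hence
\[
f_kH=\sum_{m\ge k}h_m+(-1)^{l-k}\Sigma_{k,l-k+2}.
\]
In degree $m$ the last sum has $\min(k,(m-l)_+)$ terms. Different $k$ give different partitions.

Let $g$ be smooth with $g(u)=1$. Put $g_k=g(k/n)/g(l/n)$ and $f=g_0+\sum_k(g_k-g_{k-1})f_k$. Under the Frobenius correspondence, the part of $fH$ of degree $m$ is a class function on the symmetric group $\mathfrak S_m$. It is given, for all $m$, by one polynomial $F$ in the numbers $C_j$ of $j$-cycles. This polynomial has degree at most $l$ when $C_j$ is given degree $j$. By the orthonormality of characters, its mean square on $\mathfrak S_m$ is
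\begin{equation}\label{schur}
g_{\min(m,l)}^2+\sum_{k=1}^l(g_k-g_{k-1})^2\min(k,(m-l)_+),
\end{equation}
and its mean is $1$ for $m\ge l$.

Now realize $C_j$, for $j\le n$, as the number of points of $\Xi$ in $(\zeta_{j-1},\zeta_j]$, where $\zeta_j=\exp(-\sum_{j<i\le n}1/i)=j/n+O(1/n)$. These are independent Poisson variables of mean $1/j$. We use the following classical facts \cite[Ch.~1]{ABT}. Their moments of degree at most $m$ agree with those of the cycle counts on $\mathfrak S_m$. For $m\le n$, the event $\sum jC_j=m$ has probability $\zeta_0\sim e^{-\gamma}/n$, and conditionally on it they are distributed as those cycle counts.

By \eqref{schur} with $m=2l$, we have $\E F=1$ and $\E F^2\ll1$. The Wiener--It\^o kernel of $F$ vanishes on sets of $k$ points with $|S|>u+O(k/n)$. So, along a subsequence, $F$ converges weakly to some $F_\infty\in\KK_u$ of mean $1$. Also $n^{-1}\sum jC_j\to T$ in probability. By weak lower semicontinuity and \eqref{schur},
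\[
\Psi(u)\le\E[F_\infty^2\mid T<1]\le\liminf\frac1n\sum_{m\le n}\E_{\mathfrak S_m}F^2
\le1-u+\int_0^u\Big(g^2+\frac{(1-u)^2}2g'^2\Big).
\]
For $g(x)=\cosh(\sqrt2x/(1-u))/\cosh(\sqrt2\alpha)$, the integral equals $(1-u)\tanh(\sqrt2\alpha)/\sqrt2$. Dividing by $1-u$ gives the second inequality.\qed

\section{Concluding remarks}

Some questions remain open. For $u>\frac12$ the constant $\eta(u)$ is determined by \eqref{Phi} and continuity, but we have no series or closed form for it. At the endpoint we know only that $2-\sqrt2\le\eta(1)\le\frac{24}{29}$. Our error terms come from compactness arguments and are not quantified, and we have not found the second-order term as $u\to1$. Finally, the passage from $M_\rho$ to $S_\rho$ requires $D_2=o(\sqrt N)$. Minimizing $S_\rho$ beyond that range is a different problem, which we have not treated.

\begin{thebibliography}{CCHM}
\bibitem[A]{A} R. Arratia, \emph{On the amount of dependence in the prime factorization of a uniform random integer}, in Contemporary Combinatorics, Bolyai Soc. Math. Stud. 10 (2002), 29--91; arXiv:1305.0941.
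\bibitem[ABT]{ABT} R. Arratia, A. D. Barbour and S. Tavar\'e, \emph{Logarithmic Combinatorial Structures: a Probabilistic Approach}, EMS, 2003.
\bibitem[BV]{BV} M. B. Barban and P. P. Vehov, \emph{An extremal problem}, Trudy Moskov. Mat. Obshch. 18 (1968), 83--90.
\bibitem[BDT]{BDT} R. de la Bret\`eche, F. Dress and G. Tenenbaum, \emph{Remarques sur une somme li\'ee \`a la fonction de M\"obius}, arXiv:1902.09956.
\bibitem[CCHM]{CCHM} E. Carneiro, A. Chirre, H. A. Helfgott and J. Mej\'ia-Cordero, \emph{Optimality for the two-parameter quadratic sieve}, Acta Arith. 203 (2022), 195--226.
\bibitem[FI]{FI} J. Friedlander and H. Iwaniec, \emph{Opera de Cribro}, AMS, 2010.
\bibitem[G]{G} S. Graham, \emph{An asymptotic estimate related to Selberg's sieve}, J. Number Theory 10 (1978), 83--94.
\bibitem[GKM]{GKM} A. Granville, D. Koukoulopoulos and J. Maynard, \emph{Sieve weights and their smoothings}, arXiv:1606.06781.
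\bibitem[I]{I} A. E. Ingham, \emph{A note on Fourier transforms}, J. London Math. Soc. 9 (1934), 29--32.
\bibitem[J]{J} M. Jutila, \emph{On a problem of Barban and Vehov}, Mathematika 26 (1979), 62--71.
\bibitem[LP]{LP} G. Last and M. Penrose, \emph{Lectures on the Poisson Process}, Cambridge Univ. Press, 2018.
\bibitem[M]{M} I. G. Macdonald, \emph{Symmetric Functions and Hall Polynomials}, 2nd ed., Oxford Univ. Press, 1995.
\bibitem[MV]{MV} H. L. Montgomery and R. C. Vaughan, \emph{Hilbert's inequality}, J. London Math. Soc. (2) 8 (1974), 73--82.
\bibitem[RZ]{RZ} O. Ramar\'e and S. Zuniga-Alterman, \emph{An $L^2$-bound for the Barban--Vehov weights}, Funct. Approx. Comment. Math. 74 (2026); arXiv:2405.12662.
\bibitem[S]{S} A. Selberg, \emph{On an elementary method in the theory of primes}, Norske Vid. Selsk. Forh. 19 (1947), 64--67.
\bibitem[T]{T} G. Tenenbaum, \emph{Introduction to Analytic and Probabilistic Number Theory}, 3rd ed., AMS, 2015.
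\bibitem[Z]{Z} S. Zuniga Alterman, \emph{On a logarithmic sum related to a natural quadratic sieve}, arXiv:2005.04280.
\end{thebibliography}
\end{document}
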